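\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\parskip=\medskipamount
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Twelve dimensional superstring with off-shell new supersymmetry
and $D=10$ type IIA and IIB Green--Schwarz superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a local, Poincar\'e invariant and $\kappa$-symmetric action for
a closed superstring in $(10,2)$ dimensions. It contains two null vectors
$n_1,n_2$ as world-sheet fields and realizes the algebra
$\{Q^i,Q^j\}\sim\delta^{ij}C\Gamma^{\mu\nu}P_\mu n_{i\nu}$. The global
superalgebra closes without use of the equations of motion. Depending on the
relative position of $n_1$ and $n_2$, the same action describes the type IIA,
IIB, IIA$^*$ or IIB$^*$ Green--Schwarz superstring, or the nonrelativistic
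Gomis--Ooguri limit of the first. We also close off shell the superalgebra of
Deriglazov's $D=11$ superstring, and show that in models of this kind the
auxiliary vectors cannot be pure gauge.
\end{abstract}

\noindent
{\bf Keywords:} superstring, higher dimensional superalgebras, auxiliary
fields.

\section{Introduction}

The search for a higher dimensional origin of type II strings, and F-theory
\cite{V} in particular, led to the ``new supersymmetry'' algebra \cite{B}
\begin{equation}
\{Q_\alpha,Q_\beta\}\sim(C\Gamma^{\mu\nu})_{\alpha\beta}P_\mu n_\nu .
\label{alg}
\end{equation}
Deriglazov \cite{D} realized it in a local, Poincar\'e invariant $D=11$
action by making $n^\mu$ a world-sheet field which is constant on shell, and
related the model to the type IIA Green--Schwarz (GS) superstring \cite{GS}.
He left open two problems about this action: to close its superalgebra off
shell, and to lift the type IIB string to $(10,2)$ dimensions in the same
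way.

Berkovits \cite{Be} then pointed out that in such actions the constant mode
of the vector is physical. Deriglazov and Gitman \cite{DG} took this mode
into account, and noted that signature $(10,1)$ gives one of the two $D=10$
supersymmetries the wrong sign, while $(9,2)$ gives the right one. They
closed the algebra off shell for the superparticle, but only on shell for the
string. They also stated that no way of making $n^\mu$ pure gauge was known.

In $(10,2)$ dimensions, Bars and Deliduman \cite{BD} have type IIA and IIB
models. These are two different actions with different spinor content, and
the null vector in them is a global modulus tied to a companion particle.
Nishino's models \cite{N} use fixed null vectors, or background scalars
together with modified Lorentz generators. Rudychev, Sezgin and Sundell
\cite{RSS} embedded both type II algebras in the $N=(2,0)$ algebra in
$(10,2)$ dimensions, and asked for a single theory realizing both. An action
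covering the IIA, IIB and nonrelativistic superstrings is known in a
different setting \cite{P}. It has twenty doubled coordinates and ordinary
supersymmetry, and the type of string is selected by an external background.

In this letter we give one local $(10,2)$ action, with no background
structure and no companion particle, in which the type of string is selected
by integration constants. It has two Majorana--Weyl spinors $\theta_i$ of
the same chirality and one null vector $n_i$ for each. Its global $N=(2,0)$
algebra (\ref{alg}) closes off shell. On shell the $n_i$ are constant, and
the model splits into the following sectors:
\begin{equation}
\begin{array}{l|l}
n_1\cdot n_2<0 & \mbox{type IIA}\\
n_1\cdot n_2>0 & \mbox{type IIA}^*\\
n_2=tn_1,\ t>0 & \mbox{type IIB}\\
n_2=tn_1,\ t<0 & \mbox{type IIB}^*\\
n_1\cdot n_2=0,\ n_1,n_2\ \mbox{not parallel} &
\mbox{Gomis--Ooguri superstring}
\end{array}
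\label{table}
\end{equation}
The starred theories are those of Hull \cite{H}, and the last one is the
nonrelativistic limit of Refs.~\cite{GO,GKT}. The list (\ref{table}) covers
every pair of nonzero null vectors.

Two ingredients are borrowed. The multipliers that make $n_i$ constant follow
Ref.~\cite{D}. The removal of two dimensions by gauging null currents comes
from $N=2$ heterotic strings \cite{OV,KM}; see also
Refs.~\cite{BD,F}, and Ref.~\cite{FV} for Gomis--Ooguri-like strings from
null gauged WZW models.

Section 2 treats the multiplier part of the action. Section 3 gives the full
action, proves its invariances and computes the algebra. In Sec.~4 we find
the zero modes and show that $n_i$ cannot be gauged away. The list
(\ref{table}) is derived in Sec.~5. In Sec.~6 we close the algebra of the
$D=11$ model of Refs.~\cite{D,DG}.

\section{Action for a nondynamical null vector}

Let $V={\mathbb R}^{10,2}$, with $\mu=0',0,1,\dots,10$ and
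$\eta=(-,-,+,\dots,+)$. The world sheet is a cylinder and all fields are
periodic. We use differential forms and write $\simeq$ for equality up to an
exact form. For $V$-valued forms $U\cdot W=U^\mu\wedge W_\mu$. On one-forms
the Hodge star is normalized by
$U\cdot{*U}=-\sqrt{-g}\,g^{ab}U^\mu_aU_{b\mu}\,d^2\sigma$, so that
\[
*^2=1,\qquad U\cdot W=-W\cdot U,\qquad U\cdot{*W}=W\cdot{*U}.
\]
Matrices act on vectors by $(\beta n)^\mu=\beta^{\mu\nu}n_\nu$. For an
antisymmetric matrix function $\beta$, a vector one-form $Y$ and a symmetric
matrix one-form $\Sigma$ one has
\begin{equation}
(\beta\,dn)\cdot Y=(\beta Y)\cdot dn,\qquad
n\cdot(d\Sigma)n\simeq2(\Sigma n)\cdot dn .
\label{parts}
\end{equation}

Let $n^\mu$ be a nowhere vanishing scalar field, $A^\mu$ a one-form,
$\cA^{\mu\nu}$ a symmetric traceless one-form and $\phi$ a two-form. For
$s=\pm1$ consider
\begin{equation}
L_n=A\cdot dn+s\,n\cdot(d\cA)n+\phi\,n^2 .
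\label{Ln}
\end{equation}
By (\ref{parts}), its integral has the local symmetries
\begin{equation}
\delta A=d\rho+\omega n-2s\Lambda n,\qquad
\delta\cA=d\varrho+\Lambda,\qquad
\delta\phi=-\tfrac12d\omega ,
\label{gauge}
\end{equation}
where $\rho^\mu,\varrho^{\mu\nu}$ are functions and
$\omega,\Lambda^{\mu\nu}$ are one-forms. The field $\cA$ is pure gauge. It
is kept because it serves to close the algebra.

Add to (\ref{Ln}) a Lagrangian $L'$ which depends on $n$ algebraically and
does not contain $A,\cA,\phi$. The multiplier equations are equivalent to
\begin{equation}
dn=0,\qquad n^2=0 ,
\end{equation}
and the equation for $n$ is
\begin{equation}
dA+2s(d\cA)n+2\phi n=-\partial L'/\partial n .
\label{neq}
\end{equation}
Every two-form on the cylinder is exact, so (\ref{neq}) can always be solved
for $A$ and puts no condition on the other fields. Using $\Lambda$ and
$\omega$ we set $\cA=0$ and $\phi=0$. Two solutions of (\ref{neq}) then differ
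by a closed one-form, defined up to $d\rho+\omega n$ with $d\omega=0$. Hence
the multipliers add only the holonomy
\begin{equation}
\oint A\in V/{\mathbb R}n .
\label{hol}
\end{equation}
These eleven numbers are conjugate to the position of $n$ on the null cone.

Finally, suppose that a transformation leaves $n$ fixed and gives
$\delta L'\simeq G\cdot dn+Fn^2$. It becomes a symmetry when supplemented by
$\delta A=-G$, $\delta\phi=-F$. We write $\approx$ for equality up to such
terms and exact forms.

\section{Action of $D=12$ superstring and its symmetries}

We first fix the spinor notation. Take real $64\times64$ matrices with
$\{\Gamma^\mu,\Gamma^\nu\}=2\eta^{\mu\nu}$, with $\Gamma^{0'},\Gamma^0$
antisymmetric and the others symmetric. Put $C=\Gamma^{0'}\Gamma^0$ and
$\bar\psi=\psi^TC$. Let $S$ be the 32-dimensional space of Majorana--Weyl
spinors of one chirality. The matrices $C\Gamma^{\mu\nu}$ are symmetric, so
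for anticommuting $\psi,\chi\in S$
\begin{equation}
\la\psi,\chi\ra^{\mu\nu}\equiv i\bar\psi\Gamma^{\mu\nu}\chi,\qquad
\la\psi,\chi\ra=-\la\chi,\psi\ra .
\end{equation}

Define null vectors $k_\pm$ by $\slashed k_\pm=\Gamma^{0'}\pm\Gamma^{10}$,
so that $k_+\cdot k_-=-2$. Then $\slashed k_\pm=2\Gamma^{0'}R_\pm$, where
$R_\pm=\frac12(1\pm\Gamma^{10}\Gamma^{0'})$. On $S$ the matrix
$\Gamma^{10}\Gamma^{0'}$ equals $\Gamma^0\cdots\Gamma^9$ up to sign, so
$R_\pm$ project on the two Majorana--Weyl spinors of $SO(9,1)$. For
$\bar\mu=0,\dots,9$ we get
\begin{equation}
(\la\psi,\chi\ra k_\pm)^{\bar\mu}
=-2i\,(R_\pm\psi)^T\Gamma^0\Gamma^{\bar\mu}R_\pm\chi .
\label{ten}
\end{equation}
These are the usual $D=10$ vector bilinears. The time component is
$2i(R_\pm\psi)^TR_\pm\chi$, with the same sign for both chiralities.

For forms $U,W$ with values in antisymmetric matrices put
\[
(U,W)=\tfrac1{12}U^{\rho\sigma}\wedge W_{\rho\sigma},\qquad
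(U\circ W)^{\mu\nu}=U^{\rho(\mu}\wedge W_\rho{}^{\nu)}-\eta^{\mu\nu}(U,W).
\]
Thus $U\circ W$ is symmetric and traceless, and
\begin{equation}
(Un)\cdot(Wn)=n\cdot(U\circ W)n+n^2(U,W).
\label{circ}
\end{equation}
We need the $D=12$ Fierz identity
\begin{equation}
\la\psi_1,\psi_2\ra\circ\la\psi_3,\psi_4\ra
-\la\psi_1,\psi_3\ra\circ\la\psi_2,\psi_4\ra
+\la\psi_1,\psi_4\ra\circ\la\psi_2,\psi_3\ra=0 .
\label{fierz}
\end{equation}
It is known, and follows quickly from the $D=10$ one. For a commuting
$\lambda\in S$ let $M^{\mu\nu}=\bar\lambda\Gamma^{\mu\nu}\lambda$. The vector
$Mk_+$ is orthogonal to $k_+$, so its square is that of its ten dimensional
part. This vanishes by (\ref{ten}) and the identity
$(\bar\lambda\Gamma^{\bar\mu}\lambda)(\bar\lambda\Gamma_{\bar\mu}\lambda)=0$
for $D=10$ Majorana--Weyl spinors \cite{GS}. The connected Lorentz group is
transitive on nonzero null vectors, so $(Mn)^2=0$ on the whole null cone. A
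quadratic form with this property is a multiple of $n^2$. Hence
$M\circ M=0$, and polarization gives (\ref{fierz}).

Let $\Theta=\la\theta,d\theta\ra$, so that
$(d\Theta)_{ab}=2\la\partial_a\theta,\partial_b\theta\ra$. Applying
(\ref{fierz}) to $\zeta,\theta,\partial_a\theta,\partial_b\theta$, with
$\zeta$ any anticommuting spinor, gives
\begin{equation}
2\la\zeta,d\theta\ra\circ\Theta=\la\zeta,\theta\ra\circ d\Theta .
\label{F2}
\end{equation}
In particular, for $u=\la\epsilon,\theta\ra$ with constant $\epsilon$,
\begin{equation}
du\circ\Theta=\tfrac13d(u\circ\Theta),\qquad
u\circ d\Theta=\tfrac23d(u\circ\Theta).
\label{F3}
\end{equation}

The fields of the model are $x^\mu$, $g_{ab}$ and, for $i=1,2$, a spinor
$\theta_i\in S$, a one-form $a_i$, a vector one-form $h_i^\mu$, and a copy
$n_i,A_i,\cA_i,\phi_i$ of the fields of Sec.~2. There is no implicit sum
over $i$. Put $s_1=1$, $s_2=-1$ and
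\begin{equation}
\Theta_i=\la\theta_i,d\theta_i\ra,\qquad
J_i=\Theta_in_i+a_in_i,\qquad \Pi=dx-J_1-J_2 .
\end{equation}
Introduce the expression
\begin{equation}
\ell(dx;J_1,J_2)=\tfrac12\Pi\cdot{*\Pi}+dx\cdot(J_1-J_2)+J_1\cdot J_2 .
\label{ell}
\end{equation}
In ten dimensions, with $J_i$ the usual fermion bilinears, (\ref{ell}) is the
type II GS Lagrangian \cite{GS}. Our action is $\int L$ with
\begin{equation}
L=\ell(dx;J_1,J_2)-\ell(0;h_1,h_2)
+\sum_i\Big[A_i\cdot dn_i+s_i\,n_i\cdot(d\cA_i)n_i+\phi_in_i^2\Big].
\label{action}
\end{equation}
It is manifestly invariant under the $D=12$ Poincar\'e group,
reparametrizations and Weyl transformations, and it has the symmetries
(\ref{gauge}) for each $i$.

All other invariances follow from one formula. Let
$\Pi_i=(1+s_i*)\Pi$ and $\cP=*\Pi+J_1-J_2$. Varying (\ref{ell}) at fixed
metric gives
\begin{equation}
\delta\ell=d\delta x\cdot\cP-\sum_is_i\,\delta J_i\cdot(\Pi_i+J_i),
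\qquad \cP+s_i\,dx=s_i(\Pi_i+2J_i).
\label{var}
\end{equation}
So if $\delta x=v$ and only one $J_i$ varies,
\begin{equation}
\delta\ell\simeq s_i\big[(dv-\delta J_i)\cdot\Pi_i
+(2dv-\delta J_i)\cdot J_i\big].
\label{master}
\end{equation}

We begin with the global symmetries. Take constant spinors $\epsilon_i$ and
constant antisymmetric matrices $b_i$, and put
\[
u_i=\la\epsilon_i,\theta_i\ra,\qquad \beta_i=b_i+u_i,\qquad
H_i=(1+s_i*)(\Pi-h_1-h_2)+h_i .
\]
The action is invariant under
\begin{equation}
\begin{aligned}
&\delta\theta_i=\epsilon_i,\qquad
\delta x=\beta_1n_1+\beta_2n_2,\qquad \delta h_i=\beta_i\,dn_i,\\
&\delta A_i=-s_i\big(\beta_iH_i+[\beta_i,\Theta_i]n_i+2a_i\beta_in_i\big),\\
&\delta\cA_i=\big(b_i+\tfrac23u_i\big)\circ\Theta_i,\qquad
\delta\phi_i=s_i(\beta_i,d\Theta_i),
\end{aligned}
\label{susy}
\end{equation}
with $n_i,a_i,g_{ab}$ inert.

To prove this, switch on the parameters for one value of $i$ and drop that
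index. We have $\delta\Theta=d\beta$, $\delta J=d\beta\,n$ and $v=\beta n$.
Use (\ref{master}) for the first term of (\ref{action}) and (\ref{var}) for
the second. Since $n\cdot d\beta\,n=0$, the two terms together vary into
\[
s\big[(\beta\,dn)\cdot(H+2J)+(d\beta\,n)\cdot(\Theta n)\big].
\]
Apply the first of Eqs.~(\ref{parts}) and write
$2\beta\Theta=[\beta,\Theta]+\{\beta,\Theta\}$. After adding
$\delta A\cdot dn$ there remains
\[
s\big[(\{\beta,\Theta\}n)\cdot dn+(d\beta\,n)\cdot(\Theta n)\big].
\]
The second of Eqs.~(\ref{parts}), with $\Sigma=-\frac12\{\beta,\Theta\}$,
gives
\[
(\{\beta,\Theta\}n)\cdot dn\simeq
-(d\beta\,n)\cdot(\Theta n)-(\beta n)\cdot(d\Theta\,n).
\]
By (\ref{circ}) the remainder is therefore
\[
-s\,n\cdot(\beta\circ d\Theta)n-s\,n^2(\beta,d\Theta).
\]
By (\ref{F3}), $d\delta\cA=\beta\circ d\Theta$. So the two terms are
cancelled by $\delta\cA$ and $\delta\phi$, as claimed.

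Next we compute the algebra. Since
$\delta\Pi=\beta_1dn_1+\beta_2dn_2$, the form $\Pi-h_1-h_2$ is invariant, and
\begin{equation}
\delta H_i=\beta_i\,dn_i .
\label{dH}
\end{equation}
This is the purpose of the fields $h_i$. It follows that the variations
(\ref{susy}) with one value of $i$ are inert under the transformations with
the other value, so these commute. Translations commute with (\ref{susy}),
and the commutators with Lorentz transformations follow from covariance.

For two transformations $\delta,\delta'$ with the same $i$, we claim that
\begin{equation}
[\delta,\delta']=\delta''+\delta_\rho+\delta_\varrho,\qquad
\epsilon''=0,\qquad b''=-2\la\epsilon,\epsilon'\ra ,
\label{closure}
\end{equation}
holds identically in the fields. The last two terms are the abelian gauge
transformations $\delta A=d\rho$, $\delta\cA=d\varrho$, with
\[
\rho=-sKn,\qquad K=[\beta',\beta],\qquad \varrho=b'\circ u-b\circ u' .
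\]
Indeed, $\delta\beta'-\delta'\beta=b''$. This proves (\ref{closure}) on
$x,h,\phi$, whose variations are $\beta$ times an invariant. On $A$,
Eq.~(\ref{dH}) gives
\[
[\delta,\delta']A-\delta''A
=-s\big(K\,dn+[\beta',d\beta]n-[\beta,d\beta']n\big)=-s\,d(Kn).
\]
On $\cA$ we find
\[
[\delta,\delta']\cA=\tfrac23b''\circ\Theta
+\tfrac23(u'\circ du-u\circ du')+d\varrho .
\]
Equation (\ref{fierz}) for $\epsilon,\epsilon',\theta,d\theta$ says that
$u'\circ du-u\circ du'=\frac12b''\circ\Theta$. The right hand side is
therefore $b''\circ\Theta+d\varrho$, which completes the proof. No equation
of motion was used. On $dA_i$, $d\cA_i$ and all fields other than
$A_i,\cA_i$, the algebra closes with no gauge term at all.

We turn to the local symmetries. For one value of $i$ take
\begin{equation}
\delta\theta=\zeta,\qquad \delta x=\la\theta,\zeta\ra n+\alpha n ,
\label{ansatz}
\end{equation}
with $\zeta(\sigma)$, $\alpha(\sigma)$ and $\delta a$ arbitrary. Then
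$\delta\Theta=2\la\zeta,d\theta\ra+d\la\theta,\zeta\ra$. The second term in
the bracket of (\ref{master}) is
\[
\begin{aligned}
(2dv-\delta J)\cdot J&\approx
n\cdot\big[(d\la\theta,\zeta\ra-2\la\zeta,d\theta\ra)\circ\Theta\big]n\\
&\approx n\cdot\big[\la\zeta,\theta\ra\circ d\Theta
-2\la\zeta,d\theta\ra\circ\Theta\big]n=0
\end{aligned}
\]
by (\ref{F2}). The first term leaves
\begin{equation}
\delta L\approx s\big[(d\alpha-\delta a)n-2\la\zeta,d\theta\ra n\big]
\cdot\Pi_i .
\label{loc}
\end{equation}
There are three ways to cancel (\ref{loc}). In each case $\delta A$ and
$\delta\phi$ are then fixed as at the end of Sec.~2.

(a) Take $\zeta=0$ and $\delta a=d\alpha$. This gauges the shifts of $x$
along $n_i$. One may add to $\delta a$ any form obeying $*\delta a=s\,\delta a$,
since $*\Pi_i=s\Pi_i$ and two one-forms of equal duality have zero product.

(b) Take $\alpha=0$ and $\zeta=\slashed n\chi$, where $\chi(\sigma)$ has
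chirality opposite to $\theta$. Since
$\Gamma^{\mu\nu}n_\nu\slashed n=n^2\Gamma^\mu-n^\mu\slashed n$, the variation
is cancelled by $\delta a=-2i\,d\bar\theta\slashed n\chi$. This removes
sixteen components of each $\theta_i$.

(c) For $\kappa$-symmetry choose a null coframe with $*e^\pm=\pm e^\pm$, and
write $\Pi=\Pi_+e^++\Pi_-e^-$, $d\theta=e^+\partial_+\theta+e^-\partial_-\theta$,
and so on. Then $\frac12\Pi\cdot{*\Pi}=-\Pi_+\cdot\Pi_-\,e^+\wedge e^-$. Vary
the metric by $\delta e^+=\mu e^-$, holding the components $h_{i\pm}$ fixed.
This leaves $\ell(0;h_1,h_2)$ invariant and adds
$\mu\Pi_+^2\,e^+\wedge e^-$ to $\delta L$. For $i=1$ take $\alpha=0$ and
$\zeta=\slashed\Pi_+\kappa$, with $\kappa(\sigma)$ of chirality opposite to
$\theta$. Using
\[
\Gamma^{\mu\nu}\Pi_{+\mu}n_\nu\slashed\Pi_+
=(n\cdot\Pi_+)\slashed\Pi_+-\Pi_+^2\slashed n
\]
we obtain
\[
\delta L\approx\Big[(2\delta a_--4i\,\partial_-\bar\theta\slashed\Pi_+\kappa)
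\,n\cdot\Pi_++(\mu+4i\,\partial_-\bar\theta\slashed n\kappa)\,\Pi_+^2\Big]
e^+\wedge e^- .
\]
Hence the action is invariant under (\ref{ansatz}) with
\begin{equation}
\zeta=\slashed\Pi_+\kappa,\qquad
\delta a_1=2i(\partial_-\bar\theta_1\slashed\Pi_+\kappa)\,e^-,\qquad
\delta e^+=-4i(\partial_-\bar\theta_1\slashed n_1\kappa)\,e^- .
\end{equation}
The second $\kappa$-symmetry follows by exchanging $1\leftrightarrow2$ and
reversing the orientation of the world sheet.

\section{Analysis of dynamics}

By (\ref{var}), the equations for $h_i$ are
\[
*(h_1+h_2)+h_2=0,\qquad -*(h_1+h_2)+h_1=0 .
\]
Their sum gives $h_1+h_2=0$, and then $h_1=h_2=0$. So the $h_i$ are auxiliary
fields. By Sec.~2, the $n_i$ are constant and null, and their own equations
only determine $dA_i$.

Thus the solutions of (\ref{action}) are described by three sets of data:
two constant null vectors $n_1,n_2$; a solution of the theory with Lagrangian
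$\ell(dx;J_1,J_2)$ at these fixed vectors; and the two holonomies (\ref{hol}).
The vectors $n_i$ are conserved and gauge invariant. The Lorentz orbit of the
pair therefore labels a sector preserved by time evolution and by all the
symmetries of Sec.~3.

Let us identify the charges on the right hand side of the superalgebra. By
(\ref{var}), the momentum is $P=\oint\cP$. Let $b_i$ depend on $\sigma^a$ in
(\ref{susy}), with $\epsilon_i=0$. Now $\delta\Theta_i=0$, and the
calculation following (\ref{susy}) gives
\[
\delta L\simeq(db_i\,n_i)\cdot(\cP+s_i\,dx)-s_in_i^2(db_i,\Theta_i).
\]
On shell $n_i^2=0$, and $\oint dx=0$ for a closed string. The Noether charge
of $b_i$ is therefore proportional to
\begin{equation}
B^i_{\mu\nu}=P_\mu n_{i\nu}-P_\nu n_{i\mu}.
\end{equation}
So (\ref{closure}) is the algebra (\ref{alg}), in the form
$\{Q^i,Q^j\}\sim\delta^{ij}C\Gamma^{\mu\nu}B^i_{\mu\nu}$.

The zero modes of $n_i$ are not a defect of this particular action. Consider
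any model in $D\geq5$ dimensions in which the connected Lorentz group acts on
the physical phase space, and in which $B=P\wedge n$ is a gauge invariant
charge transforming as a bivector. Suppose that every solution could be
brought to one fixed $n=n_0$ by a gauge transformation. Then all values of $B$
would lie in $V\wedge n_0$, a proper subspace of $\Lambda^2V$. But the span
of these values is Lorentz invariant, and $\Lambda^2V$ is irreducible. Hence
$B$ would vanish identically. Under these assumptions, the pure gauge vector
sought in Ref.~\cite{DG} does not exist unless the right hand side of
(\ref{alg}) is zero.

\section{Reduction to $D=10$ type II superstring actions}

It remains to evaluate $\ell(dx;J_1,J_2)$ for constant nonzero null vectors.
We use two facts: $\ell$ is additive under orthogonal decompositions of $V$,
and $n_i\cdot J_i=0$. Put $\Delta=n_1\cdot n_2$.

{\it The case $\Delta\neq0$.} A Lorentz transformation makes $n_1=k_+$. The
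null rotations fixing $k_+$ shift the ten dimensional part of $n_2$ by an
arbitrary vector, because $\Delta\neq0$. So we may take $n_2=tk_-$, with
$\Delta=-2t$. Decompose
\[
x=X+y_1n_1+y_2n_2,\qquad J_i=j_i+\hat a_in_i ,
\]
with $X,j_i$ in ${\mathbb R}^{9,1}$. Here $\hat a_i$ is $a_i$ shifted by a
fermion bilinear. In terms of the new variables $c_i=\hat a_i-dy_i$,
Eq.~(\ref{ell}) becomes
\begin{equation}
\ell=\ell(dX;j_1,j_2)+\Delta\,c_1\wedge(1+*)c_2-\Delta\,dy_1\wedge dy_2 .
\label{IIA}
\end{equation}
The last term is exact. The second is proportional to $c_{1-}c_{2+}$, so
these two components are auxiliary and vanish on shell.

By (\ref{ten}), $j_1$ is the $D=10$ bilinear of $R_+\theta_1$, and $j_2$ is
$t$ times the bilinear of $R_-\theta_2$. The variables $y_i$, $c_{1+}$,
$c_{2-}$, $R_-\theta_1$ and $R_+\theta_2$ drop out, as expected from the
symmetries (a) and (b). A rescaling of $\theta_2$ makes $t=\pm1$. For $t=1$
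we obtain the GS action for two spinors of opposite chirality, which is type
IIA. For $t=-1$ the sign of $j_2$ is reversed. This reverses the sign of one
of the two supersymmetry anticommutators, and gives type IIA$^*$ \cite{H}.

{\it The case $n_2=tn_1$.} Take $n_1=k_+$ and decompose
\[
x=X+yk_+-\tfrac12wk_-,\qquad J_i=j_i+\hat a_ik_+ ,
\]
so that $w=n_1\cdot x$. Then
\begin{equation}
\ell=\ell(dX;j_1,j_2)+dw\wedge\xi,\qquad
\xi=*dy+(1-*)\hat a_1-(1+*)\hat a_2 .
\label{IIB}
\end{equation}
The one-form $\xi$ is unconstrained, and replaces the two components of
$a_1,a_2$ that enter the action. The last term of $\ell$ then decouples. It
gives $dw=0$ and $d\xi=0$, and is invariant under $\xi\to\xi+d\alpha$, so it
carries only the pair of constants $(w,\oint\xi)$. Now $j_1$ and $j_2/t$ are
the bilinears of $R_+\theta_1$ and $R_+\theta_2$, which have the same
chirality. We obtain the type IIB GS action for $t>0$, and type IIB$^*$ for
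$t<0$.

One may also put $n_2=n_1$ directly in (\ref{action}). The $n_i$ are inert
under (\ref{susy}) and under (a)--(c), so the invariances and the closure
(\ref{closure}) are preserved. The result is a Poincar\'e invariant $(10,2)$
action for the type IIB string alone. This is the lift proposed in
Ref.~\cite{D}.

{\it The case $\Delta=0$, with $n_1,n_2$ not parallel.} Choose vectors
$\bar n_i$ with $n_i\cdot\bar n_j=\delta_{ij}$ and
$\bar n_i\cdot\bar n_j=0$. The orthogonal complement of these four vectors is
a Euclidean ${\mathbb R}^8$. With $X,j_i$ in this space, write
\[
\begin{aligned}
x&=X+y_1n_1+y_2n_2+w_1\bar n_1+w_2\bar n_2,\\
J_1&=j_1+\hat a_1n_1+f_1n_2+q_1\bar n_2,\qquad
J_2=j_2+\hat a_2n_2+f_2n_1+q_2\bar n_1 .
\end{aligned}
\]
The forms $j_i,f_i,q_i$ are the ten components of the bilinear $\Theta_in_i$
modulo $n_i$. Put $\lambda_1=dy_1-\hat a_1-f_2$ and
$\lambda_2=dy_2-\hat a_2-f_1$. Evaluating (\ref{ell}) in each of the planes
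$(n_i,\bar n_i)$ gives
\begin{equation}
\begin{aligned}
\ell\simeq\ell(dX;j_1,j_2)
&+\lambda_1\wedge(1+*)(dw_1-q_2)+f_2\wedge(2dw_1-q_2)\\
&-\lambda_2\wedge(1-*)(dw_2-q_1)-f_1\wedge(2dw_2-q_1).
\end{aligned}
\label{NR}
\end{equation}
The bosonic part describes eight free bosons, with multipliers imposing
$\partial_+w_1=\partial_-w_2=0$. This is the Gomis--Ooguri action \cite{GO}.

The whole of (\ref{NR}), fermions included, is a Gomis--Ooguri limit of the
type IIA action. To see this, replace $n_2$ by the null vector
$n_2+\Delta\bar n_1$ with $\Delta<0$, and use (a) to set $y_1=y_2=0$ in the
last decomposition. The new pair has scalar product $\Delta$, so (\ref{IIA})
applies, with the coordinates $y_1,y_2$ of that formula equal to
$w_2/\Delta$, $w_1/\Delta$. It is the type IIA action with metric and
constant two-form
\[
dX^2-\frac2\Delta\,dw_1dw_2,\qquad \frac1\Delta\,dw_1\wedge dw_2 .
\]
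As $\Delta\to0$ the longitudinal metric diverges and the two-form is
critical, which is the limit of Ref.~\cite{GO}. Since $\ell$ is polynomial in
$\Delta$ at fixed $D=12$ fields, the limit exists and equals (\ref{NR}). As
usual, the physical states of this theory are obtained after allowing
longitudinal winding. This completes the derivation of (\ref{table}).

\section{Off-shell closure for $D=11$ superstring}

Fix a unit vector $m\in V$, with $m^2=\pm1$, and let a hat denote orthogonal
projection of all indices to $m^\perp$. Then $S$ is the real spinor of the
eleven dimensional space $m^\perp$, and $\Theta m$ and $\hat\Theta$ are its
vector and bivector bilinears. Take $x,n,A,h$ in $m^\perp$, a single
$\theta\in S$ and a one-form $\xi$. With $\Pi=dx-\hat\Theta n$, consider
\begin{equation}
\begin{aligned}
L_{11}={}&\tfrac12\Pi\cdot{*\Pi}+(dx-\tfrac12\hat\Theta n)\cdot\Theta m
+\xi\wedge(n\cdot dx)\\
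&+A\cdot dn+\phi(n^2+m^2)-\tfrac12h\cdot{*h}.
\end{aligned}
\label{L11}
\end{equation}
Without the last term this is, up to conventions, the Lagrangian of
Ref.~\cite{D} for timelike $m$, and the $(9,2)$ Lagrangian of Ref.~\cite{DG}
for spacelike $m$. The new field $h$ is auxiliary.

For constant $n$, the vectors $n\pm m$ are null and have $\Delta=-2m^2$. The
bilinears $\hat\Theta n$ and $\Theta m$ reduce in ten dimensions to $j_1+j_2$
and $j_1-j_2$, where $j_{1,2}$ is the ten dimensional part of
$\frac12\Theta(n\pm m)$. So (\ref{table}) gives type IIA in signature $(9,2)$
and type IIA$^*$ in signature $(10,1)$, in agreement with the sign found in
Ref.~\cite{DG}.

Put $\beta=b+u$ and $u=\la\epsilon,\theta\ra$ as before. The symmetries of
(\ref{L11}) are
\begin{equation}
\begin{aligned}
&\delta\theta=\epsilon,\qquad\delta x=\hat\beta n,\qquad
\delta h=\hat\beta\,dn,\\
&\delta A=-\hat\beta\big[*(\Pi-h)+\Theta m-\xi n\big]
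-\tfrac13\widehat{(u\circ\Theta)m}.
\end{aligned}
\label{susy11}
\end{equation}
Indeed, the two terms containing $*$ vary into
$(\hat\beta\,dn)\cdot{*(\Pi-h)}$, and the $\xi$ term into
$-(\xi\hat\beta n)\cdot dn$. Since $n\cdot m=0$, the Wess--Zumino term varies,
up to an exact form, into
\[
(\hat\beta\,dn)\cdot\Theta m+n\cdot(du\circ\Theta)m
\simeq\big[\hat\beta\Theta m+\tfrac13(u\circ\Theta)m\big]\cdot dn ,
\]
where (\ref{F3}) was used. All these terms are cancelled by $\delta A$. As a
check, the part of $\delta A$ cubic in $\theta$ is
$-\frac56\hat u\Theta m+\frac16\hat\Theta um$, which has the coefficients
found in Ref.~\cite{D}.

The algebra again closes with $b''=-2\la\epsilon,\epsilon'\ra$. This is
immediate on $x$ and $h$, and on the terms of $\delta A$ containing the
invariants $\Pi-h$ and $\xi n$. The rest of $\delta A$ is the projection to
$m^\perp$ of
\[
\big[(b+\tfrac23u)\circ\Theta-\tfrac12[\beta,\Theta]\big]m ,
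\]
and this projection depends on $b$ only through $\hat b$. The commutators of
both terms were computed in Sec.~3. They give
\begin{equation}
[\delta,\delta']A=\delta''A+d\hat\rho,\qquad
\rho=\big(b'\circ u-b\circ u'-\tfrac12[\beta',\beta]\big)m .
\end{equation}
The terms proportional to the equation of motion $dn=0$, present in
Refs.~\cite{D,DG}, are gone. One auxiliary one-form therefore closes the
$D=11$ algebra off shell.

To summarize, the action (\ref{action}) realizes the $N=(2,0)$ new
supersymmetry off shell, with manifest $(10,2)$ Poincar\'e invariance, and
contains the five strings (\ref{table}) as sectors. In each relativistic
sector its local degrees of freedom and their dynamics are exactly those of
the corresponding GS string. The only additions are the zero modes found in
Secs.~4 and 5. These results are classical, and the off-shell closure
concerns the global algebra, not the algebra of $\kappa$-transformations. It
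remains to understand how the zero modes should be treated in scattering
amplitudes \cite{Be}, and how to couple the action to curved backgrounds.

\end{document}
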